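# A short proof that planar curves need not spiral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kynčl, Schaefer, Sedgwick and Štefankovič proved that two arcs in the plane can cross arbitrarily often without forming a bigon or a spiral. We give a short elementary proof that takes place entirely in the plane. One arc is a segment and the other is a chain of semicircles. We prove a stronger property: any two subarcs that cross at least three times cross in both directions. The only arithmetic input is Cassini's identity for the Fibonacci numbers.

## 1. Introduction

All arcs are simple. The two arcs $\alpha,\beta$ of a drawing meet in finitely many points, each a transversal crossing. Once the arcs are oriented, each crossing has a *sign*, which records the direction in which $\beta$ crosses $\alpha$. We use the definitions of [1].

* A *bigon* is a disk bounded by one subarc of each arc, whose interior is disjoint from both arcs.
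* The arcs form a *spiral* if there are an annulus $A$ and subarcs $\alpha'\subseteq\alpha$, $\beta'\subseteq\beta$ as follows. Each subarc is properly embedded in $A$ and joins its two boundary circles. The two subarcs have distinct endpoints, form no bigon in $A$, and cross at least three times. Other parts of $\alpha$ and $\beta$ may enter $A$.

**Previous results.** The main theorem of Kynčl, Schaefer, Sedgwick and Štefankovič [1], with an earlier version in [2], states that two arcs in the plane can have arbitrarily many crossings and form no bigon and no spiral. They use it to exhibit a gap in an argument of Pach and Tóth [4] on string graphs. Schaefer, Sedgwick and Štefankovič [3] obtained spiral-free curves on the torus using combinatorics on words.

The only proof of the planar theorem known to me is that of [1, 2]. It has three stages.

1. An induction by surgery shows that closed Fibonacci curves on the torus form no double spiral.
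2. A symmetric train track on the torus is shown to be spiral-free. This uses lemmas on merging concentric spirals, and a case analysis of how a rectangle can overlap its image under an involution.
3. A covering-space argument transfers the result to the plane.

**What is new.** We replace all three stages by one short lemma about a rotation of the circle. The idea is to prove a stronger statement that involves only the signs of crossings. Let $F_1=F_2=1,\ F_3=2,\dots$ be the Fibonacci numbers.

**Theorem 1.** *For every positive multiple $n$ of $3$ there are two arcs $\alpha,\beta$ in the plane that cross exactly $F_n/2$ times, form no bigon, and have the following property.*

> $(*)$ *If a subarc of $\alpha$ and a subarc of $\beta$ share at least three crossings, then they share crossings of both signs.*

*In particular, $\alpha$ and $\beta$ form no spiral.*

The proof in [1] excludes spirals in a neighbourhood of a train track. Property $(*)$ excludes them in every annulus, even one that contains endpoints of the arcs. No punctures or auxiliary curves are needed.

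The Fibonacci parameters come from [1, 2, 3]. Systems of nested semicircles like ours are known as bi-rainbow meanders [5]. The device of stepping forward or back in Lemma 3 is borrowed from the classical proofs of the three-gap theorem; see [6]. No result of these papers is assumed.

Sections 2–4 contain the whole proof. Section 5 recovers the other formulations in [1, 2, 3].

## 2. Spirals have only one sign

**Lemma 2.** *Arcs with property $(*)$ form no spiral.*

*Proof.* Suppose $\alpha'$ and $\beta'$ form a spiral in $A$. Cut $A$ along $\alpha'$. The result is a disk with two copies of $\alpha'$ on its boundary, in which $\beta'$ falls into disjoint pieces.

By $(*)$, two crossings that are consecutive on $\beta'$ have opposite signs. The piece between them has both ends on the same copy of $\alpha'$, so it bounds a disk together with a segment of that copy. An innermost such piece gives a bigon of $\alpha'$ and $\beta'$ in $A$, a contradiction. ∎

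## 3. The three-visit lemma

Fix $n\ge 3$ and put $N=F_n$ and $a=F_{n-1}$. Then $0<a<N$, and Cassini's identity says that

$$N^2-a(N+a)=\pm1. \tag{1}$$

Indeed, (1) holds for $(N,a)=(2,1)$, and replacing $(N,a)$ by $(N+a,N)$ only changes the sign of the left side. In particular, $a$ and $N$ are coprime.

Consider a sequence $x_j=x_0+ja$, $j\in\mathbb Z$, on the circle $\mathbb R/N\mathbb Z$. Any $N$ consecutive terms are distinct.

**Lemma 3.** *Let $p<q<r<p+N$. Suppose that $x_p,x_q,x_r$ lie in a closed interval $I$ of the circle, of length $\ell<N$. Then every closed interval of length $\ell$ contains at least one of any $r-p$ consecutive terms of the sequence.*

*Proof.* Put $k=q-p$ and $k'=r-q$. Let $w=x_q-x_p$ and $w'=x_r-x_q$, where the differences are measured inside $I$. These are nonzero integers of absolute value at most $\ell$, with $w\equiv ka$ and $w'\equiv k'a \pmod N$.

We first find integers $t$ and $v$ such that

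$$0\le t\le k,\qquad v\equiv -ta \pmod N,\qquad 0<|v|\le \ell,\qquad v \text{ has the sign of } w'. \tag{2}$$

If $w$ and $w'$ have opposite signs, take $t=k$ and $v=-w$.

Otherwise $|w|+|w'|\le\ell$. Exchanging the names of the pairs $(k,w)$ and $(k',w')$ if necessary, we may assume $2|w|\le\ell$. Define integers $t$ and $v$ by

$$w=ka-tN,\qquad v=kN-t(N+a).$$

Then $v\equiv-ta \pmod N$. Since $|w|<N$ and $0<a<N$, we have $0\le t\le k$. By (1),

$$Nv=kN^2-(ka-w)(N+a)=(N+a)w\pm k .$$

As $k<N$, the integer $v$ differs by less than $1$ from $(1+a/N)\,w$, which lies between the integers $w$ and $2w$. Hence $v$ lies between $w$ and $2w$ inclusive, and (2) holds.

Now take any block of $k+k'=r-p$ consecutive indices. Without leaving the block, we can add $k'$ to each of its first $k$ indices, and subtract $t$ from each of the others. These two operations move the point $x_j$ by $w'$ and by $v$, respectively. Both moves go in the same direction, through a positive distance of at most $\ell$.

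So every point of the block is followed, in that direction, by another within distance $\ell$. The open gaps between these points therefore have length at most $\ell$, and none contains a closed interval of length $\ell$. ∎

## 4. The arcs

We name the points of the interval $(0,N)$ of the horizontal axis by their residues modulo $N$. Thus $-x$ denotes the point $N-x$. Consider the following semicircles with both ends in $(0,N)$.

* *Upper semicircles* lie above the axis and join $x$ to $-x$. They are concentric, with centre $N/2$.
* *Lower semicircles* lie below the axis and join $x$ to $a-x$. They form two concentric families, one under $(0,a)$ and one under $(a,N)$.

Distinct semicircles on the same side of the axis are disjoint.

A *rainbow arc* is a simple arc obtained by concatenating such semicircles, alternately upper and lower, and prolonging both ends slightly across the axis. Give it either orientation. After crossing the axis upwards at $x$, it crosses downwards at $-x$, then upwards at $x+a$, and so on until it ends. Its crossings with the axis therefore form a stretch of a sequence

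$$\dots,\ x_j\ (\text{up}),\ \ -x_j\ (\text{down}),\ \ x_{j+1}\ (\text{up}),\ \ -x_{j+1}\ (\text{down}),\ \dots$$

with $x_j=x_0+ja$.

**Proposition 4.** *Any segment $\alpha\subset(0,N)$ of the axis and any rainbow arc $\beta$ have property $(*)$.*

*Proof.* Suppose a subarc $\beta'$ of $\beta$ crosses a closed segment $I\subseteq\alpha$ three times in the same direction. Orient $\beta$ so that these crossings are upward, say at $x_p,x_q,x_r$ with $p<q<r$. Since $\beta$ is simple, $r<p+N$.

The interval $-I$ has the same length as $I$. By Lemma 3, it contains some $x_j$ with $p\le j<r$. So the downward crossing $-x_j$ lies in $I$. It also lies on $\beta'$, between $x_p$ and $x_r$. ∎

**Proof of Theorem 1.** Since $3$ divides $n$, the number $N$ is even and $a$ is odd. Put $m=N/2$ and $x_j=(j+\frac12)a$. The points

$$x_0,\ -x_0,\ x_1,\ -x_1,\ \dots,\ x_{m-1},\ -x_{m-1} \tag{3}$$

are the $N$ consecutive terms $x_{-m},\dots,x_{m-1}$ in a different order, because $-x_j=x_{-j-1}$. So they are distinct, and they are exactly the points $\frac12,\frac32,\dots,N-\frac12$.

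Join them in the order (3), alternately by upper and lower semicircles, and prolong both ends slightly below the axis. This gives a rainbow arc $\beta$. Let $\alpha$ be the segment $[\frac14,m]$ of the axis.

```
  +---------------------------+
  |   +-------------------+   |
  |   |   +-----------+   |   |
  |   |   |   +---+   |   |   |
o=|===|===|===|=o |   |   |   |
  |   |   o   |   |   |   o   |
  |   +-------+   |   +-------+
  +---------------+
```

*The case $N=8$, $a=5$, with the semicircles drawn square. The double line is $\alpha$, and the four endpoints are marked "o".*

For each $j$, the segment $\alpha$ contains exactly one of $x_j$ and $-x_j$. So the arcs cross exactly $m=F_n/2$ times. They have property $(*)$ by Proposition 4, and so they form no spiral by Lemma 2.

It remains to exclude bigons. Neither arc enters the interior of a bigon, so its two corners are consecutive crossings on both arcs and have opposite signs. Two consecutive crossings on $\alpha$ are $i-\frac12$ and $i+\frac12$ for an integer $i$, so their sum is even. Two consecutive crossings on $\beta$ with opposite signs are either $x_j,-x_{j+1}$ or $-x_j,x_{j+1}$. Their sum is $\pm a$ modulo the even number $N$, so it is odd. Hence there is no bigon. ∎

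## 5. Other formulations

Nothing in this section is needed for Theorem 1.

**The four-punctured sphere.** The proof applies unchanged on the sphere $\mathbb R^2\cup\{\infty\}$. Puncturing the sphere at the four endpoints creates no bigon and no spiral. This gives the formulation in [2].

**The weights of the planar train track.** For any $n\ge3$, the semicircles with ends in $\frac12\mathbb Z$ form three bands, of $F_n-1$, $F_{n-1}-1$ and $F_{n-2}-1$ strands. These are the weights of the planar track $T_2$ in [1]. Proposition 4 and Lemma 2 make no parity assumption. So, for every $n\ge3$, no arc of this system forms a spiral with a segment of the axis. The same holds for a cross-section of any band, since it can be slid along the band onto the axis.

**The torus.** The papers [1, 3] also give arcs on the torus with no bigons, spirals or folds. A *fold* is a family of nested subarcs of one curve, each of which crosses the other curve and then crosses back. Like a bigon, it requires crossings of both signs. The torus result follows from Lemma 3 together with the observation in [1] that a spiral cuts out a rectangle.

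**Corollary 5.** *For every positive multiple $n$ of $3$ there are two arcs on the torus with at least $F_n/4$ crossings, all of the same sign, that form no spiral in the torus punctured at their four endpoints.*

*Proof.* Let $\Lambda=\{(j,y)\in\mathbb Z^2: y\equiv ja \pmod N\}$. Take the torus $\mathbb R^2/2\Lambda$ and mark the four points of $\Lambda/2\Lambda$.

The lines $y=0$ and $x=1$ project to simple closed curves of length $2N$. These cross $N$ times, always with the same sign, at the images of $(1,0),(3,0),\dots,(2N-1,0)$. No crossing is marked, because $N$ is even and $a$ is odd. Each curve passes through two marked points, which cut it into two arcs of length $N$. So some horizontal arc and some vertical arc cross at least $N/4$ times, and their endpoints are the four marked points.

Suppose they form a spiral in an annulus that avoids the marked points. Cut the annulus along the horizontal subarc, and let $P,Q,S$ be consecutive crossings on the vertical subarc. The pieces $PQ$ and $QS$ cut out a quadrilateral with corners $P,Q,S,Q$ in cyclic order. It lifts to a closed axis-parallel rectangle in $\mathbb R^2$ that is disjoint from $\Lambda$.

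Two opposite corners of this rectangle are lifts of $Q$. They therefore differ by $2(k,w)$ for some $(k,w)\in\Lambda$ with $0<2k<N$ and $0<2|w|<N$. For the sequence $x_j=ja$, the terms $x_0,x_k,x_{2k}$ lie in an interval of length $2|w|$. The rectangle has height $2|w|$ and meets the line $x=j$ for at least $2k$ consecutive integers $j$. By Lemma 3 it contains a point of $\Lambda$, a contradiction. ∎
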